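# Optimal Approximation of Monotone Submodular Linear Ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farhadi, Gupta, Sun, Tetali and Wigal gave a $(2-\frac{1+\ell}{1+n})$-approximation for the minimum linear ordering problem with a monotone submodular function $f$ on $n$ elements, where $\ell=f(E)/\max_e f(\{e\})$. We improve this ratio for every $\ell<n$ with a deterministic algorithm, and prove that the improvement is optimal up to a constant factor in the value-oracle model. In particular, the best polynomial-time ratio in terms of $n$ is $2-\Theta((\log n/n)^{1/3})$. We also determine the corresponding bound for matroids of every rank. For graphic matroids we lower the ratio from $2-o(1)$ to $4/3$, and for minimum latency vertex cover from $4/3$ to $1.29$. Using a recent hardness theorem for cuts, we show that neither of these two problems has an approximation scheme unless P = NP.

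## 1. Introduction

Let $E$ be a set of $n\ge2$ elements. Let $f:2^E\to\mathbb R$ be monotone, submodular and not identically zero, with $f(\emptyset)=0$. The function is given by a value oracle. An ordering $\sigma$ of $E$ with prefixes $E_1\subset\dots\subset E_n$ has cost
$$\operatorname{cost}_f(\sigma)=\sum_{j=1}^n f(E_j).$$
The *minimum linear ordering problem* (MLOP) asks for an ordering of minimum cost $\mathrm{OPT}_f$. We scale $f$ so that $\max_e f(\{e\})=1$, and put
$$\ell=f(E),\qquad k=n-\ell,\qquad d=\min\{\ell,k\}.$$

*Matroid MLOP* is the case where $f$ is a matroid rank function, so that $\ell$ is the rank. *Minimum latency vertex cover* (MLVC) asks for a numbering $\pi$ of the vertices of a graph that minimizes $\sum_{uv}\max\{\pi(u),\pi(v)\}$. After reversing the ordering, this is MLOP with $f(S)$ equal to the number of edges meeting $S$. As in [1], graphs may have parallel edges.

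### Previous results

Iwata, Tetali and Tripathi [2] obtained the ratio $2-\frac2{n+1}$. Fokkink, Lidbetter and Végh [3] gave a bound in terms of curvature. Farhadi et al. [1] obtained
$$2-\frac{1+\ell}{1+n}\;=\;1+\frac{k}{n+1}.\tag{1}$$
To my knowledge, (1) is the best published guarantee in terms of $n$ and $\ell$, even for graphic matroids, where it tends to 2 on dense graphs. Farhadi et al. also gave a $4/3$-approximation for MLVC and proved that MLVC and graphic matroid MLOP are NP-hard. They asked whether (1) can be beaten when the principal partition of $f$ is trivial.

Conditional hardness of $2-\varepsilon$ is known through precedence-constrained scheduling [5]. Abboud and Schwartz [4] recently proved that the optimal ratio for nonnegative submodular functions that need not be monotone is $\Theta(\sqrt{n/\log n})$. Applying their algorithm to the excess functions of Section 2 would give a randomized ratio $2-\Omega(\sqrt{\log n/n})$ in the monotone case. Theorem 1 improves on this too.

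### New results

For an integer $1\le L\le n$, define (with $L/0=\infty$)
$$\beta=\min\{1,\sqrt{L/d}\},\qquad \gamma=\min\{\beta,(L/n)^{1/3}\}.$$
Polynomial time corresponds to $L=\Theta(\log n)$. Below, $c>0$ is an absolute constant, which we do not optimize.

**Theorem 1.** Monotone submodular MLOP has a deterministic algorithm with running time $2^{O(L)}n^{O(1)}$ and approximation ratio
$$1+\frac{k}{n+1}(1-c\gamma).$$

**Theorem 2.** Matroid MLOP has a randomized algorithm with running time $2^{O(L)}n^{O(1)}$ that achieves the ratio $1+\frac{k}{n+1}(1-c\beta)$ with probability at least $1-2^{-n}$.

Both theorems are optimal up to the value of $c$.

**Theorem 3.** Let $1\le \ell\le n$ and $\log_2n\le L\le n$. For every randomized algorithm making at most $2^L$ queries, there is an instance with parameters $n,\ell$ on which, with probability at least $1-1/n$, its ratio is at least
$$1+\frac{k}{n+1}(1-44\gamma).$$
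For integer $\ell$, the same holds for matroids of rank $\ell$, with $\beta$ in place of $\gamma$.

Thus, for $\ell\le n/2$, the optimal polynomial-time ratio is
$$2-\frac{1+\ell}{1+n}-\Theta\!\left(\min\left\{\Big(\frac{\log n}{n}\Big)^{1/3},\Big(\frac{\log n}{\ell}\Big)^{1/2}\right\}\right),$$
where the constants depend on the degree of the polynomial. The worst case over all $\ell$ is $2-\Theta((\log n/n)^{1/3})$. To see this, note that either $\ell/n\ge (L/n)^{1/3}$ or $\gamma=(L/n)^{1/3}$.

For the two graph problems of [1], we improve the leading constant.

**Theorem 4.** (a) Graphic matroid MLOP has a deterministic polynomial-time $4/3$-approximation. (b) MLVC has a randomized polynomial-time algorithm with expected ratio at most $1.29$.

**Theorem 5.** Assume the cut-gap theorem of [12, 13], stated in Section 8. Then for some $\varepsilon>0$ it is NP-hard to approximate graphic matroid MLOP, or MLVC, within $1+\varepsilon$.

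The cut-gap theorem comes from recent preprints that I have not independently verified. Theorems 1–4 do not use it.

## 2. Reduction to uniformly dense functions

Call $f$ *admissible* if it is submodular, $f(\emptyset)=0$, and all marginal values $f(S+e)-f(S)$ lie in $[0,1]$. Our scaled input is admissible. The *excess* of $f$ is
$$h_f(S)=f(S)-f(E)|S|/n.$$
It vanishes on $\emptyset$ and on $E$, and
$$\operatorname{cost}_f(\sigma)=f(E)\frac{n+1}{2}+\operatorname{cost}_{h_f}(\sigma).\tag{2}$$
Call $f$ *uniformly dense* if $h_f\ge0$.

The *dual* $f^*(S)=|S|+f(E\setminus S)-f(E)$ is admissible and satisfies
$$f^*(E)=n-f(E),\qquad h_{f^*}(S)=h_f(E\setminus S).$$
So passing to the dual and reversing the ordering preserves the last term of (2). The dual of a matroid rank function is a matroid rank function.

The *principal partition* is the chain $\emptyset=\Pi_0\subset\dots\subset\Pi_s=E$ in which $\Pi_i$ is the largest set $X\supsetneq\Pi_{i-1}$ minimizing $(f(X)-f(\Pi_{i-1}))/|X\setminus\Pi_{i-1}|$. It is computable in polynomial time (see [1, 3]). On the *block* $B_i=\Pi_i\setminus\Pi_{i-1}$, define
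$$f_i(S)=f(\Pi_{i-1}\cup S)-f(\Pi_{i-1}),$$
and put $n_i=|B_i|$, $\ell_i=f_i(B_i)$ and $k_i=n_i-\ell_i\ge0$. Each $f_i$ is admissible. By the choice of $\Pi_i$, each $f_i$ is uniformly dense and the ratios $\ell_i/n_i$ are nondecreasing.

The next lemma combines the decomposition theorem of [3] with a calculation in the style of [1].

**Lemma 6.** Let $\sigma$ be the concatenation of orderings $\sigma_1,\dots,\sigma_s$ of the blocks.

(a) If each $\sigma_i$ is an $\alpha$-approximation for $f_i$, then $\sigma$ is an $\alpha$-approximation for $f$.

(b) If $\eta\ge0$ and $\operatorname{cost}_{f_i}(\sigma_i)\le \mathrm{OPT}_{f_i}+\eta\,\ell_ik_i/2$ for every $i$, then $\sigma$ has ratio at most $1+\eta k/(n+1)$.

*Proof.* By submodularity,
$$f(S)\ge\sum_i f_i(S\cap B_i)=\sum_i\frac{\ell_i}{n_i}|S\cap B_i|+\sum_i h_{f_i}(S\cap B_i).$$
Sum this over the prefixes of any ordering. The first term on the right has the smallest total when the blocks appear in order. Since $h_{f_i}\ge0$, the total of the second term is at least the sum of the $h_{f_i}$-costs of the induced orderings of the blocks. All these bounds are equalities for a concatenation. Hence some concatenation is optimal.

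A concatenation costs $\sum_{i<j}\ell_in_j+\sum_i\operatorname{cost}_{f_i}(\sigma_i)$, so
$$\mathrm{OPT}_f=\sum_{i<j}\ell_in_j+\sum_i\mathrm{OPT}_{f_i}.$$
This proves (a).

For (b), put $Z=\sum_{i\ne j}\ell_ik_j\ge0$. By (2), $\mathrm{OPT}_{f_i}\ge\ell_i(n_i+1)/2$. Therefore
$$2\,\mathrm{OPT}_f\ge \ell(n+1)-\sum_{i<j}(\ell_jk_i-\ell_ik_j)\ge\ell(n+1)-Z.$$
Since $k\le n+1$, we get $\frac{k}{n+1}\cdot2\,\mathrm{OPT}_f\ge\ell k-Z=\sum_i\ell_ik_i$. This proves (b). ∎

Passing to a block increases neither $n$ nor $d$, so it decreases neither $\beta$ nor $\gamma$. For Theorem 1 it therefore suffices to consider an admissible, uniformly dense $f$, with $\ell=f(E)$ and $k=n-\ell$, and to find $\sigma$ with
$$\operatorname{cost}_f(\sigma)-\mathrm{OPT}_f\le(1-c\gamma)\frac{\ell k}{2}.\tag{3}$$
For Theorem 2 we need (3) with $\beta$ in place of $\gamma$.

If $\ell k=0$, every ordering is optimal. If $n\le2L$, dynamic programming over subsets finds an optimal ordering in the allowed time. Using duality, we may therefore assume
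$$0<\ell\le k\qquad\text{and}\qquad n>2L.$$

Put $g=\frac{n}{\ell k}h_f$. This function is nonnegative and submodular, vanishes on $\emptyset$ and $E$, and has marginal values in $[-1/k,1/\ell]$. Hence
$$g(S)\le\tau(|S|),\qquad\text{where }\ \tau(x)=\min\{x/\ell,\ (n-x)/k\}.$$
The function $\tau$ is concave, vanishes at $0$ and $n$, and has integral $n/2$ over $[0,n]$. So every ordering satisfies
$$\operatorname{cost}_g(\sigma)\le\sum_{j=1}^n\tau(j)\le n/2.\tag{4}$$
By (2), the goal (3) is equivalent to $\operatorname{cost}_g(\sigma)-\mathrm{OPT}_g\le(1-c\gamma)n/2$.

Call a set $A$ *balanced* if $n/4\le|A|\le3n/4$.

**Lemma 7.** For every $\delta>0$, either some balanced $A$ has $g(A)\le\delta$, or every ordering satisfies $\operatorname{cost}_f(\sigma)-\mathrm{OPT}_f\le(1-\delta/2)\ell k/2$.

*Proof.* Every ordering has at least $n/4$ balanced prefixes. If no such $A$ exists, then $\mathrm{OPT}_g\ge\delta n/4$. Now apply (4). ∎

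## 3. Finding a skewed cut

Svitkina and Fleischer [6] find balanced cuts by minimizing a submodular function minus a random modular function, losing a factor $O(\sqrt{n/\log n})$. We show that if one side of the cut may have size only $\Omega(r)$, the loss drops to $O(\sqrt{r/L})$.

Our modular functions come from a sparse sample. We construct them deterministically by the fourth moment method [7]. The gain of $\sqrt L$ by enumeration is in the spirit of [8]. For a vector $\xi$, write $\xi(S)=\sum_{e\in S}\xi_e$.

**Lemma 8.** Let $L\le r\le n$ be positive integers with $L\le n/2$, and let $W\subseteq E$ with $|W|\ge n/2$. In time $2^Ln^{O(1)}$ one can list vectors $\xi\in\mathbb Q^E$ with the following properties.

(i) Every listed $\xi$ and every $S\subseteq E$ satisfy
$$\xi(S)\le\min\{|S\cap W|/r,\ 9|W\setminus S|/n\}.$$

(ii) If $1/8\le|A\cap W|/|W|\le7/8$, then some listed $\xi$ has $\xi(A)\ge2^{-13}\sqrt{L/r}$.

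*Proof.* Choose a prime $q\in[2n,4n]$ and identify $E$ with a subset of $\mathbb F_q$. Fix $I\subseteq\mathbb F_q$ with $|I|=r$, and put $p=r/q\le1/2$. For a monic quartic polynomial $\varphi$ over $\mathbb F_q$, let
$$R=\{e\in W:\varphi(e)\in I\}.$$
Always $|R|\le4r$. For uniformly random $\varphi$, the events $e\in R$ are four-wise independent and have probability $p$.

Partition $W$ into sets $W_1,\dots,W_L$, each of size at least $\lfloor|W|/L\rfloor\ge n/(4L)$. For each $\varphi$ and each $J\subseteq\{1,\dots,L\}$, define $z\in\mathbb Q^W$ by
$$z_e=\mathbf 1_R(e)-p\ \text{ for } e\in\bigcup_{b\in J}W_b,\qquad z_e=0\ \text{ otherwise}.$$
Let $\bar z=z(W)/|W|$. List the vector with $\xi_e=(z_e-\bar z)/r$ on $W$ and $\xi_e=0$ outside $W$.

We have $-p\le z_e\le1-p$ and $-p\le\bar z\le8r/n$. Hence $-9/n\le\xi_e\le1/r$. Together with $\xi(W)=0$, this gives (i).

For (ii), put $x_e=\mathbf 1_A(e)-|A\cap W|/|W|$, so that $1/8\le|x_e|\le1$. Then
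$$r\,\xi(A)=\sum_{b\in J}Y_b,\qquad\text{where }\ Y_b=\sum_{e\in W_b}(\mathbf 1_R(e)-p)x_e.$$
For random $\varphi$, the variable $Y_b$ has mean zero and variance
$$v=p(1-p)\sum_{e\in W_b}x_e^2\ge\frac r{8n}\cdot\frac n{4L}\cdot\frac1{64}=\frac{r}{2^{11}L}\ge2^{-11}.$$
Four-wise independence gives $\mathbb EY_b^4\le3v^2+v\le2^{12}v^2$. By Hölder's inequality,
$$\mathbb E\max\{Y_b,0\}=\tfrac12\mathbb E|Y_b|\ge\frac{v^{3/2}}{2(\mathbb EY_b^4)^{1/2}}\ge2^{-7}\sqrt v\ge2^{-13}\sqrt{r/L}.$$
So some $\varphi$ has $\sum_b\max\{Y_b,0\}\ge2^{-13}\sqrt{rL}$. Take this $\varphi$ and $J=\{b:Y_b>0\}$. ∎

**Lemma 9.** Let $g\ge0$ be submodular with $g(\emptyset)=g(E)=0$. Let $L,r$ be as in Lemma 8 and let $\theta>0$. Suppose that some balanced $A$ has $g(A)<2^{-13}\theta\sqrt{L/r}$. Then in deterministic time $2^Ln^{O(1)}$ one can find a set $S$ with
$$|S|\ge r/16,\qquad |E\setminus S|\ge n/16,\qquad g(S)\le9\theta.$$

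*Proof.* Since $g$ is nonnegative and submodular, both $g(X\cup Y)$ and $g(X\cap Y)$ are at most $g(X)+g(Y)$. We maintain sets $P$ and $Q$, initially empty, such that
$$|P|<r/16,\quad |Q|<n/16,\quad g(P)\le\theta|P|/r,\quad g(E\setminus Q)\le9\theta|Q|/n.$$

In each round, put $W=E\setminus(P\cup Q)$. Then $|W|\ge7n/8$, and both $A\cap W$ and $W\setminus A$ have at least $n/8$ elements. For each $\xi$ from Lemma 8, minimize the submodular function $g-\theta\xi$, which takes polynomial time. By (ii), one of these minima is negative. By (i), its minimizer $S$ satisfies
$$g(S)<\theta\min\{a/r,\ 9b/n\},\qquad\text{where } a=|S\cap W|,\ b=|W\setminus S|.$$
In particular $a,b\ge1$. There are three cases.

1. If $a\ge r/16$ and $b\ge n/16$, return $S$.

2. If $a<r/16$, put $P'=P\cup S$. Then $|P|+a\le|P'|\le|P|+|Q|+a\le3n/16$. Also $g(P')\le\theta(|P|+a)/r$, which is at most both $\theta|P'|/r$ and $\theta/8$. If $|P'|\ge r/16$, return $P'$. Otherwise replace $P$ by $P'$.

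3. In the remaining case $b<n/16$. Put $Q'=Q\cup(E\setminus S)$. Then $|Q|+b\le|Q'|\le3n/16$ and $g(E\setminus Q')\le g(E\setminus Q)+g(S)\le9\theta|Q'|/n$. If $|Q'|\ge n/16$, return $E\setminus Q'$. Otherwise replace $Q$ by $Q'$.

Every returned set has the required properties. A round that does not return preserves the invariants and increases $|P|+|Q|$, so there are at most $n$ rounds. ∎

## 4. Proof of Theorem 1

We work under the assumptions of Section 2. Put
$$r=\lceil L/\gamma^2\rceil=\big\lceil\max\{n^{2/3}L^{1/3},\ \ell\}\big\rceil.$$
Then $\max\{L,\ell,\gamma n\}\le r\le n$ and $\sqrt{L/r}>\gamma/2$.

Run the procedure of Lemma 9 with $\theta=2^{-10}$. If it returns $S$, output any ordering that has $S$ as a prefix. If some round finds no negative minimum, output any ordering.

Apply Lemma 7 with $\delta=2^{-24}\gamma$. In its second alternative, (3) holds with $c=2^{-25}$. In its first alternative, the hypothesis of Lemma 9 holds, and we obtain $S$ with $g(S)\le1/64$.

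Consider the prefixes $T$ of size $|S|-i$, for integers $0\le i\le r/128$. There are at least $r/128$ of them. Since $k\ge n/2\ge r/2$,
$$g(T)\le g(S)+i/k\le1/32.$$
On the other hand, $|T|\ge7r/128\ge7\ell/128$ and $n-|T|\ge n/16$, so $\tau(|T|)\ge7/128$. Each of these prefixes therefore saves at least $3/128$ in (4). Hence
$$\operatorname{cost}_g(\sigma)\le\frac n2-\frac{3r}{2^{14}}\le(1-2^{-12}\gamma)\frac n2.$$
So (3) holds in both alternatives, and Lemma 6(b) completes the proof. ∎

## 5. Proof of Theorem 2

For an ordering of a matroid, let $F_t$ be the longest prefix of rank at most $t$. Exactly $n-|F_t|$ prefixes have rank greater than $t$, so
$$\operatorname{cost}_f(\sigma)=\sum_{t\ge0}(n-|F_t|).\tag{5}$$
Replacing each $F_t$ by its closure shows that some optimal ordering follows a maximal chain of flats.

Blocks and duals of matroids are matroids, so we may again make the assumptions of Section 2. The matroid is then loopless. Put $\varepsilon=\beta/200$. We first dispose of two cases.

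- If $\ell/n>\varepsilon/8$, then $\beta^3\le(L/\ell)(1600\,\ell/n)$. So $\gamma\ge\beta/12$, and the bound (3) from Section 4 suffices.
- Fix a constant $\ell_0$ such that $e^{\sqrt x/800}\ge2(x+1)$ for all $x\ge\ell_0$. If $\ell<\ell_0$, enumerate the at most $n^{\ell_0}$ maximal chains of flats to find an optimal ordering.

So assume $\ell\ge\ell_0$ and $\ell/n\le\varepsilon/8$. Note that $\varepsilon\ell\ge\sqrt\ell/200\ge1$. We build a random chain of flats, in the spirit of matroid sampling [9].

**One trial.** Start with $F_0=\emptyset$. For $t=1,\dots,\ell$, draw $u_t$ independently and uniformly from $E$. If $u_t\notin F_{t-1}$, let $F_t$ be the closure of $F_{t-1}+u_t$. Otherwise call the draw a *collision*, and let $F_t$ be the closure of $F_{t-1}+e$ for any $e\notin F_{t-1}$. Output an ordering that follows this chain.

Put $Z=\sum_{t=0}^{\ell-1}|F_t|/n$. By (5), the cost is $n\ell-nZ$. Since $\mathrm{OPT}_f\ge n\ell/2$,
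$$\operatorname{cost}_f(\sigma)-\mathrm{OPT}_f\le\frac{\ell k}2+\frac{\ell^2}2-nZ.\tag{6}$$

By Lemma 7 with $\delta=\varepsilon$, we may assume that some balanced $A$ has $g(A)\le\varepsilon$. With $\alpha=|A|/n$, this gives $f(A)\le(\alpha+\varepsilon)\ell$.

Let $X$ count the draws that land in $A$, and let $N$ count the collisions. The draws that are not collisions form an independent set, so $N\ge X-f(A)$.

The variable $X$ is binomial. We use the standard bounds
$$\Pr[X=j]\ge\frac{e^{-\ell D(j/\ell\,\|\,\alpha)}}{\ell+1},\qquad D(x\|\alpha)\le\frac{(x-\alpha)^2}{\alpha(1-\alpha)},$$
where $D$ is the binary relative entropy. Take $j=\lceil(\alpha+2\varepsilon)\ell\rceil\le(\alpha+3\varepsilon)\ell$. Since $\alpha(1-\alpha)\ge3/16$,
$$\Pr[N\ge\varepsilon\ell]\ge p_0:=\frac{e^{-48\varepsilon^2\ell}}{\ell+1}\ge\frac{e^{-L}}{\ell+1}.$$

Given the past, draw $t$ is a collision with probability $|F_{t-1}|/n$. Since $(1+x)e^{-x}\le1$, conditioning on one step at a time gives $\mathbb E[2^Ne^{-Z}]\le1$. By Markov's inequality,
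$$\Pr[N\ge\varepsilon\ell\text{ and }Z\le\varepsilon\ell/8]\le e^{-\varepsilon\ell/2}\le p_0/2.$$
The last step uses $48\varepsilon\le1/4$ and $e^{\varepsilon\ell/4}\ge2(\ell+1)$.

Thus $Z>\varepsilon\ell/8$ with probability at least $p_0/2$. In that event, (6) and $\ell\le\varepsilon n/8$ give
$$\operatorname{cost}_f(\sigma)-\mathrm{OPT}_f\le\frac{\ell k}2-\frac{\varepsilon\ell n}{16}\le\Big(1-\frac\varepsilon8\Big)\frac{\ell k}2.$$

In each block, keep the best of $e^Ln^{O(1)}$ trials, where $n$ now denotes the size of the original instance. This makes the total failure probability at most $2^{-n}$. Lemma 6(b) completes the proof. ∎

## 6. Proof of Theorem 3

We use an indistinguishability argument, as in [6]. Like Abboud and Schwartz [4], we hide an entire random ordering. Our functions are weighted rank functions of nested matroids.

We may assume $d>0$. We may also assume $\gamma<1/44$ (in the matroid case, $\beta<1/44$), since otherwise there is nothing to prove.

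In the general case, put $r=\lceil L/\gamma^2\rceil$, which equals $\lceil\gamma n\rceil$ or $\lceil d\rceil$. In the matroid case, put $r=d$. In both cases $d\le r\le\lceil n/2\rceil\le n-1$. Set
$$\lambda=d/r,\qquad b=\lceil2\sqrt{rL}\rceil+1.$$

Fix $z\in E$. Give $z$ weight $w_z=1$ and every other element weight $\lambda$. Let $\pi$ be a uniformly random ordering with $z$ last, and let $P_0,\dots,P_n$ be its prefixes. Define
$$c_0=0,\qquad c_j=\lambda\min\{r,\ \lceil rj/n\rceil+b\}\quad(1\le j\le n),$$
$$f_\pi(S)=\min_{0\le j\le n}\{w(S\setminus P_j)+c_j\},\qquad f_0(S)=\min\{w(S),d\}.$$

**The instances are valid.** For $i\le j$, an element-by-element check gives
$$w(S\setminus P_i)+w(T\setminus P_j)\ge w((S\cap T)\setminus P_i)+w((S\cup T)\setminus P_j).$$
So $f_\pi$ is submodular. It vanishes on $\emptyset$ and its marginal values lie in $[0,1]$, so it is admissible. In the matroid case it is integer-valued, and hence a rank function.

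Let $e_1$ be the first element of $\pi$. From $c_j\ge dj/n$, $c_n=d$ and $r\le n-1$, we get
$$f_\pi(E)=f_\pi(E-e_1)=d,\qquad f_\pi(\{z\})=\min\{1,d\}.$$
If $d=\ell$, the instance is $f_\pi$. Otherwise it is $f_\pi^*$, which has $f_\pi^*(\{e_1\})=1$ and $f_\pi^*(E)=\ell$. In both cases the instance has parameters $n,\ell$. The same is true of $f_0$ or $f_0^*$, respectively.

A query to the dual is equivalent to one query to the function itself, and duality preserves the last term of (2). So it suffices to bound that term for $f_\pi$.

**The ordering is hidden.** Fix $S$, and choose $T\subseteq S\setminus\{z\}$ of size $\min\{|S\setminus\{z\}|,r\}$. For $1\le j<n$, the variable $|T\cap P_j|$ is hypergeometric with mean at most $rj/(n-1)\le rj/n+1$. Hoeffding's inequality for sampling without replacement gives
$$\Pr\big[|T\cap P_j|>rj/n+b\big]\le e^{-2(b-1)^2/r}\le e^{-8L}.$$
If none of these events occurs, then $c_j\ge\lambda|T\cap P_j|$ for all $j<n$. For these $j$,
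$$w(S\setminus P_j)+c_j\ge\mathbf 1_S(z)+\lambda|T|\ge f_0(S).$$
The indices $j=0$ and $j=n$ give the values $w(S)$ and $d$. Hence $\Pr[f_\pi(S)\ne f_0(S)]\le ne^{-8L}$.

Fix the algorithm's random bits and run it on $f_0$. Its queries and the prefixes of its output form at most $2^L+n$ sets, none depending on $\pi$. Except with probability $(2^L+n)ne^{-8L}\le1/n$, the functions $f_\pi$ and $f_0$ agree on all these sets. In that event the algorithm returns the same ordering on $f_\pi$, at cost at least
$$\lambda\sum_{j=1}^n\min\{j,r\}=\frac{d(n+1)}2+\frac{d(n-r)}2.$$
By averaging, there is a fixed $\pi$ for which this happens with probability at least $1-1/n$ over the random bits. The ordering $\pi$ itself costs at most
$$\sum_{j=1}^n c_j\le\frac{d(n+1)}2+\lambda(b+1)n.$$

**The ratio.** Put $B=\ell(n+1)/2$ and $G=\ell k/2=d(n-d)/2$, and let $a=G/B=k/(n+1)$. On our instance, the output costs at least $B+(1-x)G$ and the optimum is at most $B+yG$, where
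$$x=\frac{r-d}{n-d},\qquad y=\frac{2(b+1)n}{r(n-d)}\le\frac{4(b+1)}r\le20\sqrt{L/r}.$$
The ratio is therefore at least
$$\frac{1+a(1-x)}{1+ay}\ge1+a(1-x-2y).$$
In the general case, $y\le20\gamma$ and $x\le2(\gamma n+1)/n\le4\gamma$. In the matroid case, $x=0$ and $y\le20\beta$. ∎

## 7. Proof of Theorem 4

By Lemma 6(a), which also holds for expected costs, it suffices to treat one block. A block whose function is zero may be ordered arbitrarily.

### (a) Graphic matroids

A block is a minor of the matroid, so it is graphic. Suppose it has $m$ edges and rank $\ell\ge1$. It is uniformly dense, so it has no loops. By identifying one vertex from each component, we represent it by a connected graph on $\ell+1$ vertices.

By uniform density, a set of rank at most $t$ has at most $tm/\ell$ edges. So (5) gives
$$\mathrm{OPT}\ge\sum_{t=0}^{\ell-1}\Big(m-\frac{tm}\ell\Big)=\frac{m(\ell+1)}2.$$

Label the vertices $0,\dots,\ell$ uniformly at random, and sort the edges by their larger label. A prefix ending in an edge with larger label $t$ lies on $t+1$ vertices, so it has rank at most $t$. The larger label of an edge has expectation $(2\ell+1)/3$.

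The method of conditional expectations finds a labeling for which the larger labels sum to at most $m(2\ell+1)/3$. The resulting ratio is at most $\frac{2(2\ell+1)}{3(\ell+1)}<\frac43$. ∎

### (b) Minimum latency vertex cover

We use the MLOP formulation. A block has $n$ vertices and $m\ge1$ edges, each of size one or two, and $f(S)$ counts the edges meeting $S$. If $n<2000$, solve the block exactly. Otherwise, for a vertex set $S$, write
$$s=|S|/n,\qquad h(S)=f(S)/m-s\ge0,\qquad \Phi(S)=s(1-s)-2h(S).$$
Define $y\in[0,1/4]$ by $\max_S\Phi(S)=1/4-y$.

**Lower bound.** Every $S$ satisfies $h(S)\ge\psi(s)$, where $\psi(s)=\frac12\max\{0,\,y-(s-\frac12)^2\}$. The function $\psi$ is unimodal, is at most $1/8$, and has integral $\frac23y^{3/2}$ over $[0,1]$. Hence
$$\frac{\mathrm{OPT}}m\ge\frac{n+1}2+\frac23ny^{3/2}-\frac18\ge\frac n3\big(1.5+2y^{3/2}\big).\tag{7}$$

**Finding a set.** By uniform density and the fractional form of Hall's theorem, we can compute numbers $a_{e,v}\ge0$, for $v\in e$, with
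$$\sum_{v\in e}a_{e,v}=1,\qquad \sum_{e\ni v}a_{e,v}=m/n.$$
Then $m\,h(S)$ is the sum of $a_{e,v}$ over the edges $e=uv$ with $u\in S$ and $v\notin S$.

Form a weighted MAX 2-SAT instance in which $x_v$ means $v\in S$:

- For each edge $e$ of size two and each ordering $(u,v)$ of its ends, add the clause $\neg x_u\vee x_v$ with weight $2a_{e,v}/m$.
- For each of the $n^2$ ordered pairs $(u,v)$, add the clauses $x_u\vee x_v$ and $\neg x_u\vee\neg x_v$, each with weight $1/(2n^2)$.

The first family has total weight at most 2 and violated weight $2h(S)$. The second has satisfied weight $1/2+s(1-s)$. So the total satisfied weight is $\omega+\Phi(S)$ for a constant $\omega\le2.5$.

The algorithm of Lewin, Livnat and Zwick [10], rigorously analyzed in [11], satisfies in expectation at least $0.94$ times the optimal weight. It therefore returns $S$ with
$$\mathbb E\,\Phi(S)\ge0.94(1/4-y)-0.15=0.085-0.94y.$$

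**The ordering.** List $S$ in random order, followed by the other vertices in random order. An edge whose first vertex is at position $p$ contributes $n+1-p$ to the cost.

If the edge meets $S$, then $\mathbb Ep\ge(sn+1)/3$. Otherwise $\mathbb Ep\ge sn+((1-s)n+1)/3$. A fraction $s+h(S)$ of the edges meet $S$. So, given $S$, the average of $\mathbb Ep$ over the edges is at least
$$\frac13+\frac n3\big(1+s(1-s)-(1+s)h(S)\big)\ge\frac13+\frac n3\big(1+\Phi(S)\big).$$
It follows that
$$\frac{\mathbb E\operatorname{cost}}m\le\frac n3\Big(2+\frac2n-\mathbb E\,\Phi(S)\Big)\le\frac n3(1.916+0.94y).$$

Finally,
$$\max_{y\ge0}\big(0.94y-2.58y^{3/2}\big)=\frac{4(0.94)^3}{27(2.58)^2}<0.019.$$
So $1.916+0.94y\le1.29\,(1.5+2y^{3/2})$, and (7) completes the proof. ∎

## 8. Proof of Theorem 5

Write $\partial S$ for the set of edges leaving a vertex set $S$. We use the following result of Bonnet [12, Lemmas 3 and 4], which builds on [13]. The bound on the number of edges appears in the proof of his Lemma 4. The vertex ordering is the leaf order of the tree in that lemma, as in the proof of his Theorem 1.

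**Cut-gap theorem.** Let $C=40002$. For every integer $H\ge1$ there is an integer $K$ such that, given a loopless multigraph $M$ with $\nu$ vertices and at most $K\nu^2$ edges, it is NP-hard to distinguish the following cases.

- YES: some vertex ordering has $|\partial U|\le C\nu^2$ for every prefix $U$.
- NO: $|\partial U|\ge H|U|(\nu-|U|)$ for every vertex set $U$.

Take $H=512C$. We may assume that $\nu$ is larger than any fixed constant.

**Step 1: a regular graph.** We regularize $M$ by a construction similar to that of Rashkovits [14]. Replace each vertex $v$ by a *cloud* of $n_v=2\nu+2\lceil\deg(v)/K\rceil$ vertices. The total number of vertices is $N\le8\nu^2$. Put $T=N^2$ and $D=KT$.

Suppose $u$ and $v$ are joined by $m_{uv}$ edges. Join each vertex in the cloud of $u$ to each vertex in the cloud of $v$ by $\lceil Tm_{uv}/(n_un_v)\rceil$ parallel edges. The two clouds are then joined by between $Tm_{uv}$ and $2Tm_{uv}$ edges.

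All vertices in the cloud of $u$ now have the same degree, which is at most $2T\deg(u)/n_u\le D$. Raise this degree to $D$ by adding perfect matchings inside the cloud, taken cyclically from a 1-factorization of the complete graph on the cloud.

The resulting loopless graph $G$ is $D$-regular and has $m=ND/2$ edges. Every cloud has at least $2\nu$ vertices, so every pair of vertices is joined by at most $D/\nu$ edges.

**Step 2: a gap for MLVC.** Let $\Lambda$ be the minimum over vertex orderings of $G$ of the sum of the sizes of the prefix cuts. Equivalently, $\Lambda=\min_\pi\sum_{xy}|\pi(x)-\pi(y)|$. As observed in [1], regularity gives
$$\mathrm{OPT}_{\rm MLVC}=\frac{m(N+1)}2+\frac\Lambda2.\tag{8}$$

In the YES case, list the clouds in the given order. A prefix consists of the clouds of a prefix $U$ of $M$ and part of the next cloud, say that of $v$. Crossing edges between clouds come from $\partial U\cup\partial(U+v)$, so there are at most $4CT\nu^2$ of them.

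Every edge at $v$ also lies in $\partial U\cup\partial(U+v)$, so $\deg(v)\le2C\nu^2$. The cloud of $v$ therefore contains at most
$$Dn_v/2\le KT(\nu+1)+T\deg(v)\le3CT\nu^2$$
edges. Hence $\Lambda\le7CT\nu^2N$.

In the NO case, let $S$ be a prefix of any ordering of $G$. Let $p_v$ be the fraction of the cloud of $v$ that lies in $S$, and put $p=\sum_vp_v$. Form a random set $U$ by including each $v$ independently with probability $p_v$. Then
$$|\partial_GS|\ge T\,\mathbb E|\partial_MU|\ge TH\big(p(\nu-p)-\nu/4\big).$$

Along the ordering, $p$ grows from $0$ to $\nu$ in steps of at most $1/(2\nu)$. So at least $\nu^2$ prefixes have $p\in[\nu/4,3\nu/4]$, and each of them has a cut of size at least $TH\nu^2/8$. Hence
$$\Lambda\ge TH\nu^4/8\ge8CT\nu^2N.$$

The two bounds on $\Lambda$ differ by $CT\nu^2N\ge\frac{C}{4K}mN$. Since $\mathrm{OPT}_{\rm MLVC}\le mN$, equation (8) gives a constant relative gap for MLVC.

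**Step 3: the graphic matroid.** Let $\mathrm{OPT}_{\rm gr}$ be the optimum of MLOP on the graphic matroid of $G$. Sorting the edges by their later endpoint shows that $\mathrm{OPT}_{\rm gr}\le\mathrm{OPT}_{\rm MLVC}$.

Conversely, take an optimal edge ordering, and let $F_t$ be its longest prefix of rank at most $t$. Let $U_t$ be the union of those components of $(V(G),F_t)$ that have at least $\sqrt\nu$ vertices. The sets $U_t$ are nested, and $|U_t|\le t+a$, where $a=\lfloor N/\sqrt\nu\rfloor$. The smaller components contain at most
$$\tfrac12N\sqrt\nu\,(D/\nu)=m/\sqrt\nu$$
edges in total.

Choose a vertex ordering that has every $U_t$ as a prefix. Let $e_j$ count the edges inside its first $j$ vertices, with $e_j=m$ for $j\ge N$. Then $e_{t+a}\ge|F_t|-m/\sqrt\nu$. By (5),
$$\mathrm{OPT}_{\rm MLVC}\le\sum_{j\ge0}(m-e_j)\le am+\sum_{t=0}^{N-1}\Big(m-|F_t|+\frac m{\sqrt\nu}\Big)\le\mathrm{OPT}_{\rm gr}+\frac{2mN}{\sqrt\nu}.$$
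The two optima thus differ by $o(mN)$, so the constant gap carries over to graphic matroid MLOP. ∎
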